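\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves with a prescribed set of degrees]{Curves over every number field with a prescribed set of degrees}
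\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14G05, 14H25}
\keywords{Degree set, index, Hilbert irreducibility, Bombieri--Lang conjecture}

\begin{abstract}
A nonempty set of positive integers is the set of degrees of the closed points
of a smooth projective geometrically integral curve over a given number field
if and only if it contains all large multiples of its greatest common divisor.
Also, one can prescribe the closed points of degree at most $N$ exactly,
while requiring a closed point of every larger degree.
The proof uses the Bombieri--Lang conjecture,
which follows from the recently announced proof of Vojta's height inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $k$ be a number field.
A \defi{nice curve} over $k$ is a smooth projective geometrically integral
$k$-scheme of dimension $1$.
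The \defi{degree} of a closed point $P$ is $[k(P):k]$.
The \defi{degree set} of a nice curve $X$ is
\[
	D(X) = \{\deg P : P \text{ is a closed point of } X\},
\]
and the \defi{index} of $X$ is the greatest common divisor of $D(X)$.

It is well known that $D(X)$ contains all sufficiently large multiples of the index,
by the Riemann--Roch theorem and Hilbert's irreducibility theorem.
See \cite{GLL,CV,VV} for background on indices and degree sets.
In the other direction, Clark~\cite{Clark} proved that every positive integer
is the index of a genus-$1$ curve over $k$,
and Poonen~\cite{Poonen} constructed curves over $k$ with any given number
of points of degree $1$.

We show that there is no further restriction on $D(X)$.

\begin{theorem}
\label{T:main}
Let $k$ be a number field, and let $D$ be a nonempty set of positive integers.
There is a nice curve $X$ over $k$ with $D(X)=D$
if and only if $D$ contains all sufficiently large multiples of $\gcd D$.
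\end{theorem}

We deduce this from a more precise statement about curves of index $1$.

\begin{theorem}
\label{T:precise}
Let $k$ be a number field, let $N \ge 1$,
and let $Z$ be a finite \'etale $k$-scheme, possibly empty,
whose points have degree at most $N$.
Then there is a nice curve $X$ over $k$ such that
\begin{enumerate}
\item[(a)] the closed points of $X$ of degree at most $N$
form a scheme isomorphic to $Z$, and
\item[(b)] $X$ has a closed point of degree $e$ for every $e>N$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{C:local}
Every set containing all but finitely many positive integers
is the degree set of a nice curve over $k$ that has a point over every completion of $k$.
\end{corollary}

\begin{remark}
\label{R:BL}
One step of the proof, in Lemma~\ref{L:exclusion}, uses the
Bombieri--Lang conjecture in the following form.
\begin{enumerate}
\item[(BL)] The $k$-points of a geometrically integral $k$-variety of general type
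and positive dimension are not Zariski dense.
\end{enumerate}
A proof of Vojta's height inequality has recently been announced;
see \cite[Theorem~3.2]{PN} for the statement over $\Q$ and its source.
It includes the following assertion.
If $Y$ is a smooth proper integral $\Q$-variety and $I$ is a big divisor on $Y$, then
$h_{K_Y} \le \frac14 h_I + O(1)$ on the rational points outside a proper closed subset.
Taking $I=K_Y$ gives (BL) over $\Q$.

The statement over $k$ follows.
Suppose that $V$ is a counterexample over $k$.
Then some component $Y$ of the closure of the rational points of $\Res_{k/\Q} V$
dominates, geometrically, each of the conjugates $V_1,\ldots,V_d$ of $V$.
Let $Y_i$ be the image of $Y$ in $V_1 \times \cdots \times V_i$.
The components of a very general fiber of $Y_i \to Y_{i-1}$ pass through very general
points of $V_i$, so they are points or are of general type.
Viehweg's additivity theorem over a base of general type~\cite{Viehweg}
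shows inductively that $Y$ is of general type, a contradiction.

We have not checked the announced proof.
A reader who prefers not to rely on it may read the three statements above as
conditional on (BL).
\end{remark}

The difficulty in Theorem~\ref{T:precise} is to get (a) and (b) together.
Condition (a) forces the gonality, and hence the genus $g$, to be large.
The Riemann--Roch theorem supplies points only in degrees larger than $g$.
Imposing a point of each of the remaining degrees takes on the order of $g^2$ conditions,
whereas there are only $3g-3$ moduli.
We get around this by giving a curve of bidegree $(M,M)$
multiple points of multiplicities $M/2, M/4, M/8, \ldots$.
A rational curve through some of them, selected by binary digits,
meets it residually in approximately any desired number of points,
and we impose conditions only to correct the error.
Asymptotically, this uses at most $11/24$ of the coefficients.
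Some of the remaining freedom is used to avoid unwanted points of low degree.

\section{Proof}\label{S:proof}

Let $S_0=\PP^1 \times \PP^1$, with affine coordinates $x,y$.
Let $H$ denote the class of $\OO(1,1)$ on $S_0$ and its pullbacks.
Given several maps to $S_0$, write $H_j$ for the pullback of $H$ by the $j$th.
For divisor classes, $A \ge A'$ means that $A-A'$ is the class of an effective divisor.
We use \defi{thin} sets as in \cite[Chapter~3]{Serre};
Hilbert's irreducibility theorem says that $\PP^r(k)$ is not thin.

\begin{lemma}
\label{L:Hilbert}
Let $C$ be an integral projective curve over $k$.
In a base point free linear system of degree $e>0$ on $C$,
every member outside a thin set is a single reduced closed point of degree $e$.
\end{lemma}

\begin{proof}
The universal divisor is a projective bundle over $C$, so it is integral.
It is generically finite of degree $e$ over the parameter space.
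Apply Hilbert's irreducibility theorem.
\end{proof}

The next two lemmas are aimed at condition (b).
Call a finite subscheme $\Sigma \subset S_0$ \defi{$a$-independent}
if $H^0(S_0,aH) \to H^0(\Sigma,aH)$ is surjective.

\begin{lemma}
\label{L:one more}
Let $k'/k$ be an extension of degree $j$, and let $\psi \in k(x)^\times$.
Let $\Sigma$ be $a$-independent, with $(a+1)^2-\deg \Sigma \ge (a+1)j$.
For all but finitely many $\tau \in k^\times$, the graph $\Gamma_\tau$ of $y=\tau\psi(x)$
contains infinitely many closed points $w \notin \Sigma$
such that $k(w) \simeq k'$ and $\Sigma \cup w$ is $a$-independent.
\end{lemma}

\begin{proof}
Let $W$ be the space of sections of $aH$ vanishing on $\Sigma$, so $\dim W \ge (a+1)j$.
A section of $aH$ that vanishes on $a+1$ distinct graphs is zero.
Hence the restriction of $W$ to $\Gamma_\tau$ has rank at least $j$
for all but at most $a$ values of $\tau$.
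For such $\tau$, a general effective divisor of degree $j$ on $\Gamma_\tau \simeq \PP^1$
imposes $j$ independent conditions on $W$.
The closed points with residue field $k'$ are Zariski dense among the effective divisors
of degree $j$, because the characteristic polynomial map
$\Res_{k'/k}\Aff^1 \to \Aff^j$ is dominant.
\end{proof}

If $S \to S_0$ is the blowup of finitely many distinct closed points,
the \defi{boundary curves} of $S$ are the exceptional curves above these points
and the strict transforms of $x=\infty$ and $y=\infty$.

\begin{lemma}
\label{L:surface}
Let $N$ and $Z$ be as in Theorem~\ref{T:precise}, and let $n>N$.
There exist a blowup $S \to S_0$ of finitely many distinct closed points,
including a copy of $Z$, a divisor $L$ on $S$,
and a finite set $\calC$ of integral curves on $S$ containing the boundary curves,
such that
\begin{enumerate}
\item[(i)] $L-(n+1)H$ is base point free;
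\item[(ii)] if $C$ is the exceptional curve above a point $w \in Z$, then $L \cdot C=\deg w$,
and $L \cdot C>N$ for every other $C \in \calC$;
\item[(iii)] every integer $e>N$ equals $L \cdot C$ for some $C \in \calC$,
or equals $L \cdot A$ for some base point free divisor $A$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a power $m$ of $2$ with $m \ge n+2$.
Let $t$ be a large integer, and define
\[
	M=2^t m, \qquad m_i=M/2^i \quad (1 \le i \le t), \qquad
	a=\sum_{i=1}^t m_i=M-m, \qquad c_0=2\bigl(m(N+2)+t\bigr).
\]
Thus $c_0=O(\log M)$ as $t \to \infty$.
Let $p_i=(i,0)$ for odd $i \le t$, and let $p_i=(i,\infty)$ for even $i \le t$.
Let $\Sigma_0$ be the subscheme defined at each $p_i$ by the $m_i$th power of the maximal ideal.
Multiplying $\prod_{l \ne i}(x-l)^{m_l}$ by forms of bidegree $(m_i,a)$
shows that $\Sigma_0$ is $a$-independent.
Its degree is $\sum m_i(m_i+1)/2 \le M^2/6+M$.

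Given $c \ge 0$ and $I \subseteq \{1,\ldots,\min(2c,t)\}$,
let $\psi_{c,I}$ be a ratio of two coprime monic polynomials of degree $c$,
chosen so that its zeros in $\{1,\ldots,t\}$ are the odd elements of $I$
and its poles in $\{1,\ldots,t\}$ are the even elements of $I$.
A \defi{graph of type $(c,I)$} is a curve $y=\tau\psi_{c,I}(x)$ with $\tau \in k^\times$.
It is smooth, it has $H$-degree $c+1$, and it contains $p_i$ if and only if $i \in I$.

We will add to $\Sigma_0$ the following closed points, each on its own graph.
\begin{enumerate}
\item[(1)] For each point of $Z$, a point with the same residue field,
on a graph of type $(0,\emptyset)$.
\item[(2)] For each $j$ with $N<j \le M/2$, a point of degree $j$
on a graph of type $(0,\emptyset)$.
\item[(3)] For each $e$ with $M-N \le e<c_0M$, a point of degree $j$
on a graph of type $(c,I)$, where $c$, $I$, $j$ are defined as follows.
Write $e+N+1=(c+1)M-r$ with $0 \le r<M$; then $1 \le c \le c_0$.
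Let $b=\min(2c,t)$.
The binary expansion of $r$ gives $r=\sum_{i \in I}m_i+r'$
with $I \subseteq \{1,\ldots,b\}$ and $0 \le r'<m_b$.
Let $j=r'+N+1$, so that
\begin{equation}
\label{E:residual}
	e=(c+1)M-\sum_{i \in I}m_i-j.
\end{equation}
\end{enumerate}
For large $M$, all these points have degree at most $M/2$.
The degrees in (1) and (2) add up to at most $M^2/8+O(M)$.
In (3) we have $m_b \le M/4^c+m$, and for fixed $c$ the sum of the $r'$ is at most $Mm_b/2$.
So the degrees in (3) add up to at most
\[
	\sum_{c \ge 1}\frac{M^2}{2 \cdot 4^c}+c_0M(m+N+1)=\frac{M^2}{6}+O(M\log M).
\]
Together with $\Sigma_0$, the total degree is at most $\frac{11}{24}M^2+O(M\log M)$.
Since $11/24<1/2$, we may fix $t$ so large that the total is at most $(a+1)^2-(a+1)M/2$.

Lemma~\ref{L:one more} now lets us add the points one at a time,
preserving $a$-independence.
Choose each new point off the earlier graphs and off the curves $x=\infty$, $y=0$, $y=\infty$.
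Choose each new graph so that it misses the points added earlier;
this excludes only finitely many $\tau$.
Then each chosen graph contains exactly one added point.
Let $\Sigma$ be the resulting scheme, and let ${\mathcal I}$ be its ideal sheaf.
We have $H^1({\mathcal I}(aH))=0$ and $H^2({\mathcal I}((a-1)H))=0$,
so ${\mathcal I}((a+1)H)$ is globally generated,
by Castelnuovo--Mumford regularity~\cite[Theorem~1.8.5]{Lazarsfeld}.

Let $S$ be the blowup of the $p_i$ and the added points $w$,
with exceptional curves $E_i$ and $E_w$.
Let
\[
	L=MH-\sum_i m_iE_i-\sum_w E_w.
\]
Then $L-(m-1)H$ is base point free, which gives (i).
Let $\calC$ consist of the boundary curves and the strict transforms of
the graphs chosen in (2) and (3).
We have $L \cdot E_i=m_i>N$ and $L \cdot E_w=\deg w$,
and the other two boundary curves have $L$-degree at least $M/2$.
In (2), the graph has $L$-degree $M-j$.
In (3), it has $L$-degree $e$, by \eqref{E:residual}.
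This proves (ii), and proves (iii) for $e<c_0M$.

Finally, suppose that $e \ge c_0M$.
Let $w$ be the point in (2) whose degree $j$ is the odd element of $\{N+1,N+2\}$.
The class of a fiber of $x$ and the classes $H-E_i$ and $jH-E_w$ are base point free.
Their $L$-degrees are $M$, $2M-m_i$, and $j(2M-1)$.
The last number is odd, so $e \equiv \kappa j(2M-1) \pmod m$ for some $0 \le \kappa<m$.
Every multiple of $m$ in $[0,M)$ is a sum of distinct $m_i$, so
\[
	e \equiv \kappa j(2M-1)+\sum_{i \in I}(2M-m_i) \pmod M
\]
for some $I \subseteq \{1,\ldots,t\}$.
The right side is at most $c_0M \le e$.
Hence $e$ is the $L$-degree of a sum of base point free classes.
\end{proof}

The next four lemmas are aimed at condition (a).
The first controls the ramification that arises when the points of a $0$-cycle are ordered.

\begin{lemma}
\label{L:ramification}
Let $\pi \colon Y' \to Y$ be a generically finite surjective morphism
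of smooth projective integral varieties over $\kbar$, with $\kbar(Y')/\kbar(Y)$ Galois.
Let $P_1,\ldots,P_e \colon Y' \to S_0$ be distinct morphisms, with $e \le N$,
that are permuted faithfully by the Galois group.
Let $\Theta$ be a divisor on $Y$ such that
$K_{Y'} \ge \pi^*\Theta+N^2 N!\, H_j$ for each $j$.
Then
\[
	e (\deg \pi) (K_Y-\Theta) \ge \pi_*(H_1+\cdots+H_e).
\]
\end{lemma}

\begin{proof}
Write $K_{Y'}=\pi^*K_Y+T+T'$, where $T+T'$ is the ramification divisor and
$T'$ is the part of it contracted by $\pi$.
For $i<j$, the maps $P_i$ and $P_j$ differ in one of the two coordinates.
Equating that coordinate defines an effective divisor $\Delta_{ij} \le H_i+H_j$.
A component of $T$ has nontrivial inertia group, of order at most $e!$.
So it has multiplicity less than $e!$ in $T$,
and two of the $P_i$ agree on it, so that it lies in some $\Delta_{ij}$.
Therefore $T \le e!\,(e-1)\sum H_j$.
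Summing the hypothesis over $j$ gives
\[
	e\,\pi^*(K_Y-\Theta)+eT' \ge \bigl(N^2N!-e \cdot e!\,(e-1)\bigr)\sum H_j \ge \sum H_j.
\]
Apply $\pi_*$.
\end{proof}

From now on let $n=N^2N!+N+2$.
Let $V_0=H^0(S_0,nH)$, viewed as the space of polynomials $Q(x,y)$
of degree at most $n$ in each variable, and let $\rho=\dim V_0=(n+1)^2$.
Let $f$ be any regular function on a dense open subset $U \subseteq \Aff^2$.
Let $V=k \oplus V_0$, and let $\Lambda \simeq \PP^\rho$ be the space of lines in $V$,
with hyperplane class $\xi$.
To $(\lambda,Q) \in V$ attach the function $\lambda f+Q$.

For $1 \le r \le N$, evaluation at $r$ distinct points of $U$ is surjective on $V_0$,
and hence on $V$.
Choose a birational morphism $B_r \to S_0^r$ from a smooth projective variety,
an isomorphism above such $r$-tuples,
on which the evaluation map extends to an exact sequence of vector bundles
\[
	0 \to \calM_r \to V \otimes \OO_{B_r} \to \calE_r \to 0
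\]
with $\calE_r$ of rank $r$.
Let $\calX_r \subset B_r \times \Lambda$ be the bundle of lines in $\calM_r$.
By Bertini's theorems, the generic fiber $X_\eta$ of $\calX_1 \to \Lambda$ is a nice curve.
It is a model of the generic curve $f+Q=0$,
and the generic fiber of $\calX_r \to \Lambda$ is birational to $X_\eta^r$.

\begin{lemma}
\label{L:canonical}
We have $c_1(\calE_r) \ge (n-r+1)\sum_{j=1}^r H_j$ and
\[
	K_{\calX_r} \ge (n-r-1)\sum_{j=1}^r H_j-(\rho+1-r)\xi.
\]
Moreover, $c_1(\calE_1)-nH$ is represented by an effective divisor disjoint from $U$.
\end{lemma}

\begin{proof}
For a nonzero $A \in H^0(S_0,(n-r+1)H)$, the element $A \wedge xA \wedge \cdots \wedge x^{r-1}A$
gives a section of $\det \calE_r$.
Its value at $(P_1,\ldots,P_r) \in U^r$ is
$\prod_j A(P_j)$ times the Vandermonde determinant of the $x(P_j)$.
Its divisor is therefore $\Phi+\sum_j P_j^*\{A=0\}$, with $\Phi$ independent of $A$.
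The second term has no fixed component as $A$ varies, so $\Phi$ is effective.
If $r=1$, taking $A=1$ shows that $\Phi$ is disjoint from $U$.
Finally, $K_{B_r} \ge -2\sum H_j$ and
$K_{\calX_r}=K_{B_r}+c_1(\calE_r)-(\rho+1-r)\xi$.
\end{proof}

Part (ii) of the next lemma adapts the method used by Ein~\cite{Ein}
and Voisin~\cite{Voisin} to study subvarieties of generic hypersurfaces.

\begin{lemma}
\label{L:generic}
\leavevmode
\begin{enumerate}
\item[(i)] The geometric gonality of $X_\eta$ is greater than $N$.
\item[(ii)] Over $\kbar(\Lambda)$, the curve $X_\eta$ has no closed point
of degree at most $N$ lying in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{L:canonical} gives $K_{X_\eta} \ge (n-2)H$.
Sections of $(n-2)H$ separate any $N$ distinct points of $S_0$.
So a general fiber of a map of degree at most $N$ to $\PP^1$ would impose independent
conditions on the canonical system.
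This contradicts the Riemann--Roch theorem.

(ii) Work over $\kbar$.
The closure of such a point is a prime divisor $\calD \subset \calX_1$
of degree $e \le N$ over $\Lambda$.
If $\calD$ did not dominate $B_1$, it would be the preimage of an integral curve
$C \subset B_1$ meeting $U$, and Lemma~\ref{L:canonical} would give
$e=c_1(\calE_1) \cdot C \ge nH \cdot C>N$.
Thus, above the generic point $(x_0,y_0)$ of $B_1$,
the divisor $\calD$ is an integral hypersurface in a projective space.

The hyperplane $\lambda=0$ in this projective space is spanned by the vectors
$(x-x_0)A$ and $(y-y_0)A$, where $A$ ranges over the monomials for which the product
has degree at most $n$ in each variable.
If the equation of the hypersurface had derivative zero in all these directions,
it would be a power of $\lambda$, and $\calD$ would not dominate $\Lambda$.
So projection from one of these vectors is generically finite on the hypersurface.
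That vector spans a line subbundle $\calN \subset \calM_1$,
isomorphic to the pullback of $\OO(-1)$ from one factor of $S_0$.
Let $\calX'$ be the bundle of lines in $\calM_1/\calN$, with hyperplane class $\xi'$.
We have a dominant generically finite map $\calD \dashrightarrow \calX'$, and
\[
	K_{\calX'}=K_{B_1}+c_1(\calE_1)+c_1(\calN)-(\rho-1)\xi' \ge (n-3)H-(\rho-1)\xi'.
\]
On a smooth model of $\calD$ on which the projection is a morphism, we have $\xi \ge \xi'$.

Let $Y'$ be a smooth projective model of the Galois closure of $\calD$ over $\Lambda$,
on which the $e$ conjugate maps to such a model of $\calD$ are morphisms.
They give distinct morphisms $P_1,\ldots,P_e \colon Y' \to S_0$,
and $K_{Y'} \ge (n-3)H_j-(\rho-1)\xi$ for each $j$.
Apply Lemma~\ref{L:ramification} with $Y=\Lambda$ and $\Theta=-(\rho-1)\xi$.
It shows that a positive multiple of $K_\Lambda-\Theta=-2\xi$ is effective, which is absurd.
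\end{proof}

The use of (BL) on fiber powers of a family of curves is due to
Caporaso, Harris, and Mazur~\cite{CHM};
Abramovich~\cite{Abramovich} and Pacelli~\cite{Pacelli} extended it to points of bounded degree.
The next proof follows that approach, after a base change.

\begin{lemma}
\label{L:exclusion}
The set of $Q \in V_0$ such that $f+Q$ vanishes at no closed point of $U$
of degree at most $N$ is not thin.
\end{lemma}

\begin{proof}
Let $R=\PP^{\rho+2}$, with hyperplane class $h$, and let $\nu=\rho+4$.
Choose a general $\varphi \in V \otimes H^0(R,\nu h)$.
It defines a rational map $R \dashrightarrow \Lambda$ whose base locus is a curve.
It also defines a section of the vector bundle $(V/\OO(-1)) \boxtimes \OO(\nu)$
on $\Lambda \times R$.
This bundle has rank $\rho$ and first Chern class $\xi+\rho\nu h$,
and it is generated by such sections.
So for general $\varphi$, the zero scheme $\widetilde{R} \subset \Lambda \times R$
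and the zero schemes $\widetilde{\calX}_r \subset \calX_r \times R$ for $r \le N$
are smooth of codimension $\rho$.
The scheme $\widetilde{R}$ is the closure of the graph of $\varphi$.
The geometric generic fiber of $\widetilde{R} \to \Lambda$
is a smooth complete intersection surface in $\PP^{\rho+2}$;
in particular, it is connected and has trivial Albanese variety.

Let $R^\circ \subset R$ be the open subset mapping into the chart $\lambda \ne 0$ of $\Lambda$,
which we identify with $V_0$.
Since $\varphi$ has geometrically integral generic fiber,
the preimage of a thin set is thin.
It therefore suffices to show, for each $e \le N$, that the set
\[
	\Omega_e=\{(u,P) : u \in R^\circ(k), \text{ and $P \in U$ is a zero of $f+\varphi(u)$
	of degree $e$}\}
\]
has thin image in $R(k)$.
View $\Omega_e$ as a set of $k$-points of $R^\circ \times \Sym^e U$,
and let $Y$ be an irreducible component of its closure.
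Then $Y(k)$ is dense, so $Y$ is geometrically integral.
The cycle parametrized by the generic point of $Y$ is a single reduced closed point
of degree $e$ over $k(Y)$, since a decomposition would spread out to a dense open subset of $Y$.
If $Y \to R$ is not dominant, or is generically finite of degree at least $2$,
then the image of $Y(k)$ is thin.
We exclude the other two cases.

Suppose that $Y \to R$ is birational.
Then $X_\eta$ has a closed point of degree $e$ in $U$ over $k(R)$.
It gives a rational map from the geometric generic fiber of $\widetilde{R} \to \Lambda$
to $\Sym^e X_\eta$.
The composite map to $\Pic^e X_\eta$ is constant, because the Albanese variety is trivial.
The map $\Sym^e X_\eta \to \Pic^e X_\eta$ is injective, by Lemma~\ref{L:generic}(i).
So the geometric points of our closed point are algebraic over $k(\Lambda)$.
Since $k(R)$ is a regular extension of $k(\Lambda)$, they have degree $e$ over $k(\Lambda)$.
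This contradicts Lemma~\ref{L:generic}(ii).

Suppose instead that $Y \to R$ is dominant of relative dimension $r \ge 1$.
Let $P_1,\ldots,P_e$ be the geometric points of the generic cycle.
They are conjugate over $k(Y)$, so every one of them is transcendental over $k(R)$.
Extend scalars to $\kbar$, and replace $Y$ by a smooth projective model mapping to $R$.
Let $\pi \colon Y' \to Y$ be a smooth projective model of $\kbar(Y)(P_1,\ldots,P_e)$,
blown up enough that the finitely many rational maps below are morphisms.

Fix $j$.
The points $P_i$ lie on a curve over $\kbar(R)$,
so we can choose $r$ of them, including $P_j$, that are independent generic points of that curve.
They define a generically finite morphism from $Y'$ onto a component of $\widetilde{\calX}_r$.
By adjunction,
\[
	K_{\widetilde{\calX}_r}=K_{\calX_r}-(\rho+3)h+\xi+\rho\nu h.
\]
On $Y'$ we have $\nu h \ge \xi$, since the map to $\Lambda$ is given by forms of degree $\nu$.
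So Lemma~\ref{L:canonical} gives
\begin{align*}
	K_{Y'} &\ge (n-r-1)H_j-(\rho-r)\xi+(\rho\nu-\rho-3)h \\
	&\ge (n-r-1)H_j+(r\nu-\rho-3)h \\
	&\ge N^2N!\,H_j+h.
\end{align*}
Lemma~\ref{L:ramification}, with $\Theta=h$, now yields
\[
	e(\deg\pi)K_Y \ge \pi_*(eh+H_1+\cdots+H_e).
\]
The right side is big, because $Y' \to R \times S_0^e$ is birational onto its image.
Thus $Y$ is of general type and has dense $k$-points, contradicting (BL).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:precise}]
Let $S$, $L$, $\calC$ be given by Lemma~\ref{L:surface}, with $n=N^2N!+N+2$.
By Bertini's theorems, a general $G \in H^0(S,L-nH)$ cuts out a nice curve $C_G \notin \calC$.
We have $L \cdot C_G \ge nH^2>N$.
By Lemma~\ref{L:Hilbert}, there is an $F \in H^0(S,L)$ that cuts out on $C_G$
a single reduced closed point $P_G$, lying on no curve in $\calC$.
Its degree is greater than $N$.

For $Q \in V_0$, let $X_Q \in |L|$ be the curve $F+GQ=0$.
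It meets $C_G$ only at $P_G$, and transversally, so it is smooth there.
The linear system spanned by $F$ and $GV_0$ has no other base point,
and it defines a birational map on $S$.
So $X_Q$ is nice for general $Q$.
This system has no base point on any $C \in \calC$.
By Lemma~\ref{L:Hilbert}, for $Q$ outside a thin set, $X_Q$ is nice and
$X_Q \cap C$ is a single closed point of degree $L \cdot C$ for each $C \in \calC$.

Let $U$ be the complement in $S$ of $C_G$ and the boundary curves.
It is an open subset of $\Aff^2$.
In affine coordinates, $f=F/G$ is regular on $U$, and $X_Q \cap U$ is given by $f+Q=0$.
By Lemma~\ref{L:exclusion}, we can choose $Q$ outside the thin set above
so that $X=X_Q$ has no closed point of degree at most $N$ in $U$.

By Lemma~\ref{L:surface}(ii), the closed points of $X$ of degree at most $N$
are then its intersections with the exceptional curves above the points $w \in Z$.
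The point above $w$ has the same degree as $w$, so it has the same residue field.
This proves (a).
For (b), use Lemma~\ref{L:surface}(iii).
If $e=L \cdot C$ with $C \in \calC$, take $X \cap C$.
If $e=L \cdot A$ with $A$ base point free, apply Lemma~\ref{L:Hilbert} to $A|_X$.
\end{proof}

To treat other indices, we follow \cite{Poonen} in taking a cyclic cover whose fibers
are prescribed above a finite set of points.

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $X$ has genus $g$ and index $\delta$,
then every multiple $e>2g$ of $\delta$ is the degree of a divisor on $X$.
That divisor is base point free, so $e \in D(X)$ by Lemma~\ref{L:Hilbert}.

Conversely, let $\delta=\gcd D$, and choose $N$ so that $D$ contains every multiple
of $\delta$ greater than $N$.
Then $D'=\{e : \delta e \in D\}$ contains every integer greater than $N$.
Apply Theorem~\ref{T:precise} to a scheme $Z$ with one point of each degree in $D' \cap [1,N]$.
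We get a nice curve $Y$, of genus $g$ say, with $D(Y)=D'$
and with finitely many closed points of degree at most $N$.
If $\delta=1$, we are done.

Suppose that $\delta \ge 2$.
Let $T$ be a finite set of closed points of $Y$ containing all those of degree at most $N$,
and containing one of each degree $e \in D'$ with $e \le 2g$.
Choose a nonconstant $s \in k(Y)$ with no pole in $T$.
Fix a finite place $v$ of $k$.
Choose a monic $v$-integral polynomial $q$ of degree $\delta$ that is irreducible modulo $v$.
There are infinitely many choices, all irreducible over $k$,
so we may assume that $q(s)$ has only simple zeros on $Y$, none of them in $T$.
Choose a finite place $v' \ne v$ such that for every $P \in T$,
the place $v'$ is unramified in $k(P)$ and $q(s(P))$ is a unit above $v'$.
Choose $b \in k$ of valuation $1$ at both $v$ and $v'$.
Let $X \to Y$ be the cover of smooth projective curves obtained by adjoining $z$ with
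\begin{equation}
\label{E:cover}
	z^\delta=b\,q(s).
\end{equation}
Since $q(s)$ has a simple zero, the cover has degree $\delta$ and $X$ is nice.
By Eisenstein's criterion above $v'$,
the fiber above each $P \in T$ is a single point of degree $\delta\deg P$.

Next we show that $\delta$ divides every element of $D(X)$.
The curve $X$ maps to the projective plane curve $z^\delta=b\,q(s_0,s_1)$
obtained by homogenizing \eqref{E:cover}.
Consider a point of the latter over a finite extension of $k_v$,
scaled so that $s_0,s_1$ are integral and one of them is a unit.
If $q(s_0,s_1)$ is a unit, then $\delta$ divides the ramification index.
Otherwise the residue field contains a root of $q$, so $\delta$ divides the residue degree.
The degree of a closed point is a sum of local degrees above $v$, so it is divisible by $\delta$.

A closed point of $X$ of degree at most $N$ lies above a point of $T$,
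so its degree is in $\delta D'=D$.
A closed point of larger degree has degree in $D$ by the choice of $N$.
Thus $D(X) \subseteq D$.
Now let $e \in D'$.
If $e \le 2g$, the fiber above a point of $T$ has degree $\delta e$.
If $e>2g$, the pullback to $X$ of a closed point of degree $e$
is a base point free divisor of degree $\delta e$, and Lemma~\ref{L:Hilbert} applies.
Thus $D(X)=D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:local}]
We use a degree-$\ell$ version of the device with quadratic extensions
in the proof of \cite[Theorem~1.1]{Poonen}.
Let $D$ be the given set, and let $\ell \in D$ be prime.
Choose a Galois extension $K/k$ with group $(\Z/\ell\Z)^2$, for instance inside
a cyclotomic extension.
If the decomposition group at a place $v$ is cyclic,
then $v$ splits completely in one of the $\ell+1$ intermediate fields of degree $\ell$.
This covers all but finitely many $v$.
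By weak approximation, there is a further extension of degree $\ell$
in which the remaining places split completely.
Choose $N \ge \ell$ so that $D$ contains all integers greater than $N$.
Let $Z$ consist of the spectra of these $\ell+2$ fields,
together with one point of each degree in $D \cap [1,N]$.
Then $Z(k_v) \ne \emptyset$ for every $v$.
Apply Theorem~\ref{T:precise}.
\end{proof}

\section{Other constructions of curves with prescribed degrees}\label{S:other}

\subsection{Curves of genus $1$}

A nice genus-$1$ curve of index $\delta \ge 2$ has degree set
$\{\delta,2\delta,3\delta,\ldots\}$, by Lemma~\ref{L:Hilbert}.
So Clark's theorem~\cite{Clark} proves Theorem~\ref{T:main} for these sets, without (BL).
Curves of bounded genus and given index have only finitely many degree sets,
so the general case requires curves of unbounded genus.

\subsection{Covers of a curve of large gonality}

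Condition (a) of Theorem~\ref{T:precise}, taken alone, does not need (BL).
Here is a sketch, again by the method of prescribing fibers.
Take a smooth plane curve $Y$ through a copy of $Z$, of degree so large that
its geometric gonality exceeds $2N$.
By Faltings' theorem~\cite{Faltings}, in the form given by Frey~\cite{Frey},
$Y$ has only finitely many closed points of degree at most $N$.
By interpolating the coefficients of a monic polynomial over $k(Y)$,
construct a nice cover of degree $N+2$ with the following fibers.
Above each $w \in Z$, the fiber is a copy of $w$ together with a point of relative degree $N+1$.
Above each other point of degree at most $N$, it is a single point of relative degree $N+2$.
This cover satisfies (a).
It gives no control over the degrees between $N$ and twice its genus, however.

\begin{remark}
The situation over local fields is different.
Creutz and Viray~\cite{CV} show how to compute degree sets over Henselian fields
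from a suitable special fiber.
They find curves of index $1$ over $p$-adic fields
whose degree sets contain no integer prime to $6$.
\end{remark}

\end{document}
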